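\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\let\epsilon\varepsilon
\let\phi\varphi

\def\E{\mathbb E}
\def\R{\mathbb R}
\def\cS{\mathcal S}
\def\cE{\mathcal E}
\def\one{\mathbf 1}
\def\dv{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title{Consistency of Bayesian Inference for Ergodic Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work determines when the usual Bayesian model for a time series over a finite alphabet $A$ is consistent, if the data are known only to be stationary and ergodic. The prior draws a Markov order $k$ with probability $w_k$, and then draws the transition probabilities from a symmetric Dirichlet law. We prove that the posterior converges to the true process, for every stationary ergodic process, if and only if infinitely many weights are positive and $w_k\le\exp(-c|A|^k)$ for some $c>0$ and all large $k$. When this bound fails, the posterior returns infinitely often to the uniform i.i.d.\ process for a generic ergodic source. With polynomial or geometric weights it converges to this wrong answer even for a function of a three-state Markov chain. The proofs combine empirical distributional distance with time reversal of Dirichlet environments.
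\end{abstract}

\section{Introduction}
{\bf Overview.}
We study whether a Bayesian statistician learns the distribution of a time series about which nothing is known beyond stationarity and ergodicity. Frequencies do learn it. D.~Ryabko and B.~Ryabko~\cite{rr} showed that their convergence, measured in distributional distance, suffices to solve several classical testing and estimation problems. For posterior distributions much less is known. Freedman~\cite{f63} gave priors that are consistent at every discrete i.i.d.\ law. For stationary processes, the theorems known to us either exclude an unspecified set of prior probability zero, or restrict the model, or describe the posterior in terms that do not identify the process.

The standard prior for a series over an alphabet of size $m$ is hierarchical. An order $k\ge0$ is chosen with probability $w_k$, and the $m^k$ rows of the transition matrix are chosen independently from the Dirichlet law with parameters $(\alpha,\dots,\alpha)$. With $\alpha=1/2$ this construction underlies the twice-universal code and the universal predictor of B.~Ryabko~\cite{br84,br88}; for its use in inference see, e.g., \cite{sch}. The mixture compresses every ergodic source to its entropy as soon as infinitely many weights are positive. The question is whether the posterior converges to the source. It is the counterpart, for time series, of the question that Diaconis and Freedman~\cite{df93} answered for hierarchical priors in binary regression. To our knowledge it has not been answered for any sequence of weights with infinite support.

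We answer it for all $m\ge2$, all $\alpha>0$ and all weights. The posterior is consistent at every stationary ergodic process if and only if
\begin{equation}\label{eq:crit}
w_k>0\ \text{ for infinitely many }k,\qquad\text{and}\qquad \liminf_{k\to\infty}\ m^{-k}\log\frac1{w_k}>0 .
\end{equation}
Thus each order has to be penalized in proportion to its number of parameters, and any positive constant of proportionality will do. The result has three parts.

\noindent{\bf Consistency.}
Under~\eqref{eq:crit}, the posterior concentrates almost surely on arbitrarily small neighbourhoods of the true process. The process may have infinite memory, zero entropy or forbidden words, and its frequencies may converge arbitrarily slowly. The difficulty is that the likelihood sees mainly transition probabilities. When a chain mixes slowly, a small error in these probabilities can change its stationary law completely. The posterior may use higher and higher orders as the sample grows, and there is no useful bound on the mixing times of the chains it selects.

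\noindent{\bf Generic inconsistency.}
If the second condition in~\eqref{eq:crit} fails, then for a dense $G_\delta$ set of ergodic processes the posterior concentrates, along a subsequence of sample sizes, near the uniform i.i.d.\ process. The reason is that a high order can be worth its price on the few contexts that occur in the data. A chain drawn from the posterior then imitates the data for a long time, but eventually leaves the observed contexts. In the long run it spends almost all its time in contexts where the prior was never updated.

\noindent{\bf A hidden Markov example.}
For the customary weights the failure does not require an exotic source. Concatenate independent blocks, each equal to $11$ with probability $0.9$ and to $0$ otherwise. This is a version of the even process. With polynomial, geometric or Poisson weights, the posterior converges almost surely to the uniform i.i.d.\ process. Over the binary alphabet, the Bayes estimate of the probability of the symbol $1$ tends to $1/2$, while its true value is $18/19$.

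\noindent{\bf Related problems.}
Doob's theorem gives consistency at almost every process with respect to the prior; see \cite{lpw} for stationary models. For our prior this covers only Markov chains. Consistency at individual processes is known for context-tree models of bounded depth~\cite{kon} and for regular compact families of Gibbs measures~\cite{mmn}. Posteriors built from a loss function under ergodic sampling are studied in \cite{mmn,mil}.

The closest work is that of Shalizi~\cite{sha}, whose worked example is the even process fitted by Markov chains of all orders. He assumes, among other things, that the prior gives exponentially small mass to the complement of a sieve on which log-likelihoods converge uniformly. He concludes that the posterior concentrates on hypotheses with nearly minimal Kullback--Leibler divergence rate from the truth. A small divergence rate does not imply that even the one-letter marginals are close, since a process may switch very rarely between the truth and something else. Our positive result concerns the distribution itself, and it holds for all ergodic processes with one prior.

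Csisz\'ar and Shields~\cite{cs} found that, with slowly decreasing weights, the Bayes estimate of the \emph{order} is inconsistent when the data are uniform i.i.d. In the binary regression problem of~\cite{df93}, too, the decay of the weights matters only when the data are fair coin tosses. Here the decay matters for a generic process, and coin tossing is the wrong limit. Generic inconsistency for i.i.d.\ data on a countable alphabet goes back to Freedman~\cite{f65}, from whom we take the use of Baire category.

\noindent{\bf Methodology.}
The usual route to consistency, due to Schwartz~\cite{sw}, requires tests with exponentially small errors. These are not available against all ergodic alternatives. We use instead the idea of~\cite{rr}: the empirical distributional distance recognizes an ergodic process without any rate of convergence. We apply the resulting goodness-of-fit test to the \emph{states} of the Markov chain, which are words of length $k$. If $k$ is large, few of the states visited by the data are rejected. If the stationary law of a chain gives little mass to rejected states, then the chain is close to the true process.

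It remains to show that a set of states with small total count, prior pseudo-counts included, has small stationary probability under the posterior, uniformly in the order and in the data. This is Lemma~\ref{th:key}. Its proof uses Sabot's time reversal lemma for random walks in Dirichlet environment~\cite{s11,st}. The way of bounding stationary probabilities by flows, and the device of following the most probable edges to escape from a trap, come from Sabot~\cite{s13} and Bouchet~\cite{bou}, who work on lattices. We adapt them to the de~Bruijn graph, with weights that are given by the data and are neither bounded nor balanced.

We treat finite alphabets and a fixed symmetric Dirichlet parameter. Real-valued processes and context-tree priors of unbounded depth are not covered.

\section{Preliminaries}
The alphabet is $A=\{0,\dots,m-1\}$, $m\ge2$. Logarithms are natural. We write $x_i^j$ for $x_i\dots x_j$, and $X^n$ for the sample $X_1\dots X_n$. The set of stationary process distributions on $A^\infty$ is denoted by $\cS$, and the set of ergodic ones by $\cE$. For a word $y$, $\rho(y)$ is the probability that the process $\rho$ begins with $y$. The uniform i.i.d.\ process, as well as the uniform law on $A^k$, is denoted by $\lambda$. For words $x,y$, let $\nu(x,y)$ be the number of occurrences of $y$ in $x$ divided by $|x|-|y|+1$; it is $0$ if $|y|>|x|$.

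\begin{definition}[distributional distance and its estimate \cite{gray,rr}]
For processes $\theta,\rho$ and a word $x$, put
$$
d(\theta,\rho):=\sum_{j\ge1}2^{-j}\sum_{y\in A^j}|\theta(y)-\rho(y)|,\qquad
\hat d(x,\rho):=\sum_{j\ge1}2^{-j}\sum_{y\in A^j}|\nu(x,y)-\rho(y)|.
$$
Let $D^k_\epsilon(\rho):=\{s\in A^k:\hat d(s,\rho)\ge\epsilon\}$.
\end{definition}
Both quantities are at most $2$. The metric $d$ induces weak convergence and makes $\cS$ compact. The sets $D^k_\epsilon(\rho)$ are the critical regions of the goodness-of-fit test in~\cite{rr}.

\begin{lemma}\label{th:dd}
\begin{itemize}
\item[(i)] If $\rho\in\cE$, then $\hat d(X^n,\rho)\to0$ with $\rho$-probability $1$.
\item[(ii)] For all $\theta,\rho\in\cS$, $k\ge1$ and $\epsilon>0$, \ $d(\theta,\rho)\le\epsilon+2^{1-k}+2\theta(D^k_\epsilon(\rho))$.
\end{itemize}
\end{lemma}
\begin{proof}
The first statement is \cite[Lemma~1]{rr}; it follows by applying the ergodic theorem to each term. For the second, stationarity gives $\theta(y)=\sum_{s\in A^k}\theta(s)\nu(s,y)$ whenever $|y|\le k$. So the terms of $d(\theta,\rho)$ with $j\le k$ add up to at most $\sum_s\theta(s)\hat d(s,\rho)\le\epsilon+2\theta(D^k_\epsilon(\rho))$. The other terms add up to at most $2^{1-k}$.
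\end{proof}

A Markov chain of order $k$ is a walk on the de~Bruijn graph. Its vertices, or states, are the words in $A^k$, and each word $e\in A^{k+1}$ is an edge from its prefix $e^-\in A^k$ to its suffix $e^+\in A^k$. For real functions $\psi,\xi$ and a positive function $\theta$ on edges, write
$$
\psi(s):=\sum_{e^-=s}\psi_e,\quad \dv\psi(s):=\psi(s)-\sum_{e^+=s}\psi_e,\quad
\psi\cdot\xi:=\sum_e\psi_e\xi_e,\quad \theta^\psi:=\prod_e\theta_e^{\psi_e}.
$$
Constant functions have zero divergence. A kernel is a nonnegative function $\theta$ on edges whose sum over the edges leaving each state is $1$. A positive kernel has a unique stationary law $\pi=\pi_\theta$ on $A^k$. The corresponding stationary ergodic process is also denoted by $\theta$. For a positive function $\beta$ on edges, let $P_\beta$ be the law of a kernel whose rows $(\theta_e)_{e^-=s}$ are independent and Dirichlet with parameters $(\beta_e)_{e^-=s}$. Whenever $\beta+\psi>0$,
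\begin{equation}\label{eq:mom}
\int\theta^\psi dP_\beta=\prod_e\frac{\Gamma(\beta_e+\psi_e)}{\Gamma(\beta_e)}\ \prod_s\frac{\Gamma(\beta(s))}{\Gamma(\beta(s)+\psi(s))}.
\end{equation}

\begin{definition}[prior and posterior]
Fix $\alpha>0$ and weights $w_k\ge0$ with $\sum_{k\ge0}w_k=1$. Let $\Pi_k$ be the law of the process $\theta$ of order $k$ under $P_\alpha$, and let $\Pi:=\sum_kw_k\Pi_k$. For a word $x$ put $M_k(x):=\int\theta(x)\,d\Pi_k$, $M(x):=\sum_kw_kM_k(x)$, and
$$
\Pi_k(d\theta|x):=\frac{\theta(x)\Pi_k(d\theta)}{M_k(x)},\quad \Pi(k|x):=\frac{w_kM_k(x)}{M(x)},\quad
\Pi(d\theta|x):=\sum_k\Pi(k|x)\Pi_k(d\theta|x).
$$
The prior $\Pi$ is \emph{consistent at} $\rho$ if $\int d(\theta,\rho)\,\Pi(d\theta|X^n)\to0$ with $\rho$-probability~$1$.
\end{definition}
Since $d$ is bounded, consistency means that the posterior probability of each weak neighbourhood of $\rho$ tends to $1$.

Given $x\in A^n$ and $k\le n$, let $N_e$ be the number of occurrences of the edge $e$ in $x$. Let $u:=x_1^k$ and $v:=x_{n-k+1}^n$ be the first and the last state. Then
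$$
\theta(x)=\pi(u)\,\theta^N,\qquad \dv N=\one_u-\one_v,
$$
so $\Pi_k(\cdot|x)$ is $P_{\alpha+N}$ reweighted by $\pi(u)$. The counts and the pseudo-counts together define a probability distribution on states,
$$
\tau(s):=\frac{\alpha m+N(s)}{\alpha m^{k+1}+n-k}.
$$
Below, $c$ and $C$ denote positive constants that depend only on $m$ and $\alpha$ and may change from line to line.

The next lemma is due to Sabot~\cite{s11}. We recall the argument of Sabot and Tournier~\cite{st}, which is not affected by the loops in our graph.

\begin{lemma}[time reversal]\label{th:rev}
Let $\beta>0$ and $\dv\beta=0$. Put $\check\theta_e:=\pi(e^-)\theta_e/\pi(e^+)$. Under $P_\beta$ the vectors $(\check\theta_e)_{e^+=s}$, $s\in A^k$, are independent and Dirichlet with parameters $(\beta_e)_{e^+=s}$.
\end{lemma}
\begin{proof}
Let $\theta'$ have the claimed law. If $\psi\ge0$ and $\dv\psi=0$, then $\check\theta^\psi=\theta^\psi$. Moreover $\theta^\psi$ and $\theta'^\psi$ have the same mean, because $\beta(s)$ and $\psi(s)$ in~\eqref{eq:mom} can also be read as sums over incoming edges. Call the product of a function along a closed path the weight of that path. We have shown that the weights of closed paths have the same joint moments, hence the same joint law, for $\check\theta$ and for $\theta'$. By recurrence of the reversed chain, $\check\theta_e$ is the total weight of the closed paths that start at $e^+$, end with $e$, and do not visit $e^+$ in between. The same holds for $\theta'$.
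\end{proof}

Call a word $x$ \emph{$L$-regular} if $x_{L+1}\dots x_{|x|}$ has no period in $\{1,\dots,L\}$. Here a word of length at most $p$ counts as having period $p$. Every extension of an $L$-regular word is $L$-regular. At most $2m^{2L}$ words of any given length are not $L$-regular.

All the main results rest on the following lemma.

\begin{lemma}\label{th:key}
There are an integer $L$ and numbers $\delta_0,\gamma>0$, depending only on $m$ and $\alpha$, such that the following holds for all $n\ge k\ge1$ and $x\in A^n$.
\begin{itemize}
\item[(i)] $\int\pi(u)\,dP_{\alpha+N}\ge c\,\tau(u)$.
\item[(ii)] If $u$ is $L$-regular and $\max_s\tau(s)\le\delta_0$, then for every $B\subset A^k$
$$
\int\theta(B)\,\Pi_k(d\theta|x)\le C\,\tau(B)^\gamma .
$$
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Flows.} Let $\sigma$ be a probability distribution on $A^k$. Start from $\sigma$ and make $k$ steps of simple random walk; the final state has law $\lambda$. Let $F_\sigma(e)$ be the expected number of traversals of $e$. Then $\dv F_\sigma=\sigma-\lambda$, and
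$$
F_\sigma(e)=\sum_{i=1}^km^{-i}\,\sigma\{s:s_i^k=e_1^{k+1-i}\}.
$$
When $\sigma$ is a point mass at $s$ we write $F_s$. In that case the $i$th term equals $m^{-i}$ on $m^i$ edges and vanishes elsewhere. In general the set in the $i$th term has $m^{i-1}$ elements. Hence, for every $\sigma$,
\begin{equation}\label{eq:flow}
\|F_\sigma\|_2\le\sum_{i\ge1}m^{-i/2}\le3,\qquad 0\le F_\sigma\le\kappa(\max_s\sigma_s)\le1,
\end{equation}
where $\kappa(z):=\sum_{i\ge1}m^{-i}\min\{1,m^{i-1}z\}$ tends to $0$ as $z\to0$. Fix
$$
t:=\min\{1,\alpha/4\},\qquad r:=1+\alpha/4,\qquad q:=\frac{4r}{r-1},\qquad r_0:=\frac{2r}{r+1}.
$$
Then $r_0>1$ and $1/r+2/q=1/r_0$. Choose $\delta_1>0$ with $2q\kappa(\delta_1)\le\alpha/2$, and put $L:=\lceil1/\delta_1\rceil$.

\emph{Balancing the counts.} Reading all words backwards, we obtain from the same construction a function $F'_u\ge0$ with $\dv F'_u=\lambda-\one_u$, $F'_u\le1$ and $\|F'_u\|_2\le3$. Put
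$$
\chi:=F_v+F'_u,\qquad\beta:=\alpha+N+\chi .
$$
Then $0\le\chi\le2$, $\|\chi\|_2\le6$, $\beta\ge\alpha$ and $\dv\beta=0$. In the rest of the proof $\E$ denotes expectation under $P_\beta$. Let
$$
\xi_e:=\log\theta_e-\E\log\theta_e,\qquad\check\xi_e:=\log\check\theta_e-\E\log\check\theta_e .
$$
With $\Psi:=(\log\Gamma)'$, we have $\E\log\theta_e=\Psi(\beta_e)-\Psi(\beta(e^-))$. By Lemma~\ref{th:rev}, $\E\log\check\theta_e=\Psi(\beta_e)-\Psi(\beta(e^+))$.

Put $R(z,y):=\log\Gamma(z+y)-\log\Gamma(z)-y\Psi(z)$. By~\eqref{eq:mom},
$$
\log\E e^{\psi\cdot\xi}=\sum_eR(\beta_e,\psi_e)-\sum_sR(\beta(s),\psi(s)).
$$
The function $\log\Gamma$ is convex and its second derivative decreases. So $R\ge0$, and $R(z,y)\le\Psi'(\alpha/2)y^2/2$ when $z$ and $z+y$ are at least $\alpha/2$. By Lemma~\ref{th:rev} the same calculation applies to $\check\xi$. Therefore
\begin{equation}\label{eq:exp}
\max\bigl\{\E e^{\psi\cdot\xi},\ \E e^{\psi\cdot\check\xi}\bigr\}\le e^{C\|\psi\|_2^2}\qquad\text{whenever }\beta+\psi\ge\alpha/2 .
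\end{equation}
The density of $P_{\alpha+N}$ with respect to $P_\beta$ is proportional to $Z:=e^{-\chi\cdot\xi}$. Since $\beta-r\chi\ge\alpha-2(r-1)=\alpha/2$, inequality~\eqref{eq:exp} gives
\begin{equation}\label{eq:Z}
\E Z^r\le C,\qquad\E Z^{-t}\le C .
\end{equation}

\emph{The stationary law.} Let $\ell(s):=\log\pi(s)-\Psi(\beta(s))$, let $\bar\ell$ be the average of $\ell$ over $A^k$, and put $g(s):=e^{\ell(s)-\bar\ell}$. We have $\check\xi_e-\xi_e=\ell(e^-)-\ell(e^+)$. Consequently, for a probability distribution $\sigma$,
\begin{equation}\label{eq:id}
\sum_s\sigma_s\log g(s)=\psi\cdot(\check\xi-\xi)\qquad\text{whenever }\dv\psi=\sigma-\lambda .
\end{equation}
Let $b$ be the probability distribution proportional to $e^{\Psi(\beta(s))}$. Since $\log z-1/z\le\Psi(z)\le\log z$ and $\chi(s)\le2m$, we have $c\,\tau(s)\le b_s\le C\tau(s)$. So we can choose $\delta_0$ such that $\max\tau\le\delta_0$ implies $\max b\le\delta_1$. With $Y_B:=\sum_{s\in B}b_sg(s)$ and $Y:=Y_{A^k}$,
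$$
\pi(B)=Y_B/Y .
$$

\emph{Moments.} We claim that
\begin{align}
\E g(s)^{t}+\E g(s)^{-t}&\le C&&\text{for every }s,\label{eq:m1}\\
\E Y^{-q}&\le C&&\text{if }\max b\le\delta_1,\label{eq:m2}\\
\E g(s)^q&\le C&&\text{if $s$ is $L$-regular.}\label{eq:m3}
\end{align}
For~\eqref{eq:m1}, use~\eqref{eq:id} with $\psi=F_s$, separate $\check\xi$ from $\xi$ by the Cauchy--Schwarz inequality, and apply~\eqref{eq:flow} and~\eqref{eq:exp}. This is allowed because $2tF_s\le\alpha/2$. For~\eqref{eq:m2}, note that $\log Y\ge\sum_sb_s\log g(s)$, and argue in the same way with $\psi=F_b$, for which $2qF_b\le\alpha/2$.

For~\eqref{eq:m3}, start at $s$ and follow, $L$ times, an outgoing edge with the largest value of $\theta$. Fix one of the $m^L$ possible paths, with edges $e^{(1)},\dots,e^{(L)}$. The heads of these edges are distinct, since otherwise $s_{L+1}^k$ would have a period at most $L$. Let $\sigma$ be the uniform distribution on these heads, and put
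$$
\phi:=\frac1L\sum_{i=1}^L\bigl(\one_{e^{(1)}}+\dots+\one_{e^{(i)}}\bigr).
$$
Then $\phi\ge0$, $\|\phi\|_2\le\|\phi\|_1\le L$, $\dv(\phi+F_\sigma)=\one_s-\lambda$, and $2qF_\sigma\le\alpha/2$. On the event that this path is the one followed, each of its edges has $\theta_e\ge1/m$, and so $-\xi_e\le\log m$. On that event~\eqref{eq:id} gives
$$
g(s)^q\le m^{qL}\exp\bigl(q(\phi+F_\sigma)\cdot\check\xi\bigr)\exp\bigl(-qF_\sigma\cdot\xi\bigr).
$$
The right-hand side has expectation at most $C$, by the Cauchy--Schwarz inequality and~\eqref{eq:exp}. Summing over the paths proves~\eqref{eq:m3}.

\emph{Conclusion.} Split $Y_B$ into the sum over regular states and at most $2m^{2L}$ further terms. The function $z^t$ is subadditive and concave, so \eqref{eq:m3} and~\eqref{eq:m1} give $\E Y_B^t\le C\,b(B)^t$. By convexity, $\E Y^{-t}\le\sum_sb_s\E g(s)^{-t}\le C$. Hence
\begin{equation}\label{eq:piB}
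\E\,\pi(B)^{t/2}\le C\,\tau(B)^{t/2}.
\end{equation}
Put $G:=Zg(u)/Y$, so that $Z\pi(u)=b_uG$. By H\"older's inequality, \eqref{eq:Z}, \eqref{eq:m1} and the bound $\E Y^t\le C$, we have $\E G^{-t/3}\le C$. By Jensen's inequality, $\E G\ge c$. Thus
$$
\int\pi(u)\,dP_{\alpha+N}=\frac{b_u\,\E G}{\E Z}\ge c\,\tau(u),
$$
which is~(i).

Under the assumptions of~(ii), H\"older's inequality with \eqref{eq:Z}, \eqref{eq:m2} and~\eqref{eq:m3} gives $\E G^{r_0}\le C$. The posterior $\Pi_k(\cdot|x)$ has density $G/\E G$ with respect to $P_\beta$. Let $r_0'$ be the exponent conjugate to $r_0$. Since $\pi(B)^{r_0'}\le\pi(B)^{t/2}$, it follows from~\eqref{eq:piB} that
$$
\int\theta(B)\,\Pi_k(d\theta|x)=\frac{\E[G\pi(B)]}{\E G}\le C\bigl(\E\,\pi(B)^{r_0'}\bigr)^{1/r_0'}\le C\,\tau(B)^{t/(2r_0')}.\qedhere
$$
\end{proof}

From now on, \emph{regular} means $L$-regular for this $L$. We record two consequences. For $x\in A^n$ and $k<n$, let
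$$
\Lambda_k(x):=\min_\theta\bigl(-\log\theta^N\bigr)=\sum_eN_e\log\frac{N(e^-)}{N_e},
$$
where the minimum is over all kernels of order $k$. This quantity does not increase with $k$: a kernel of lower order is also a kernel of higher order, and the higher order is charged for fewer symbols. Let $S_k(x)$ be the number of states $s$ with $N(s)>0$.

\begin{lemma}\label{th:lik}
For $n\ge2$, $0\le k<n$ and $x\in A^n$,
$$
\Lambda_k(x)\le-\log M_k(x)\le\Lambda_k(x)+C\bigl(S_k(x)\log n+k\bigr).
$$
\end{lemma}
\begin{proof}
The first inequality follows from $\pi(u)\le1$. For the second, write
$$
M_k(x)=\int\theta^NdP_\alpha\ \int\pi(u)\,dP_{\alpha+N}.
$$
The last integral is $1$ if $k=0$. Otherwise it is at least $c/(m^k+n)$, by Lemma~\ref{th:key}(i). The first integral is a product over the $S_k(x)$ visited rows. In such a row, let $\hat\theta$ be the maximum likelihood vector. Consider the vectors $(1-1/n)\hat\theta+\zeta/n$, where $\zeta$ is a probability vector with all entries at least $1/(2m)$. They have prior probability at least $n^{-C}$, and each attains at least $(1-1/n)^n\ge1/4$ of the maximal likelihood of the row.
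\end{proof}

\begin{lemma}\label{th:coin}
For every $\epsilon>0$ there are $\delta>0$ and $K$ with the following property. If $x\in A^n$, $k\ge K$, $n\le\delta m^k$, and $x_1^{\min\{k,n\}}$ is regular, then
$$
\int d(\theta,\lambda)\,\Pi_k(d\theta|x)\le\epsilon .
$$
\end{lemma}
\begin{proof}
Suppose first that $k\le n$. Then $\tau(B)\le\lambda(B)+\delta/(\alpha m)$ for every $B\subset A^k$. In particular, $\max\tau\le\delta_0$ if $K$ is large and $\delta$ is small. By Lemmas~\ref{th:dd}(ii) and~\ref{th:key}(ii), the integral is at most
$$
\epsilon/2+2^{1-k}+C\Bigl(\lambda\bigl(D^k_{\epsilon/2}(\lambda)\bigr)+\frac\delta{\alpha m}\Bigr)^\gamma .
$$
By Lemma~\ref{th:dd}(i), this is at most $\epsilon$ for large $K$ and small $\delta$.

If $k>n$, then $\Pi_k(\cdot|x)$ is a mixture of the posteriors $\Pi_k(\cdot|x')$ over the extensions $x'\in A^k$ of $x$. Each $x'$ is regular and has $\tau=\lambda$, so the same bound applies.
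\end{proof}

\begin{remark}
In coding it is common to give the first $k$ symbols probability $m^{-k}$ in place of $\pi(u)$. The results below also hold for this likelihood. In the proof of Lemma~\ref{th:key}(ii) one takes $G=Z$, and wherever Lemma~\ref{th:key}(i) is used one has the explicit factor $m^{-k}$ instead.
\end{remark}

\section{Main results}
\subsection{Consistency}
The decay of the weights is used to restrict the posterior to orders at which the data outweigh the pseudo-counts. Lemma~\ref{th:key} then handles all large orders in this range at once.

\begin{theorem}\label{th:cons}
Suppose that $w_k>0$ for infinitely many $k$, and that $w_k\le\exp(-c_0m^k)$ for some $c_0>0$ and all large $k$. Then $\Pi$ is consistent at every $\rho\in\cE$.
\end{theorem}
\begin{proof}
Let $h_k$ be the conditional entropy of $X_{k+1}$ given $X^k$ under $\rho$, and let $h=\lim_kh_k$ be the entropy rate. All limits below hold with $\rho$-probability~$1$; the parameters $\epsilon$ and $\delta$ range over positive rationals. Frequencies converge, so $\Lambda_k(X^n)/n\to h_k$ for each $k$. By Lemma~\ref{th:lik}, and because infinitely many weights are positive,
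\begin{equation}\label{eq:univ}
\frac1n\log M_k(X^n)\to-h_k,\qquad\liminf_n\frac1n\log M(X^n)\ge-h .
\end{equation}
Put $\Delta_k:=\int d(\theta,\rho)\,\Pi_k(d\theta|X^n)\le2$. We must show that $\sum_k\Pi(k|X^n)\Delta_k\to0$. We divide the orders into three ranges.

\emph{Step 1: orders with $m^k>\delta n$.} Their total weight $T_n$ is $O(e^{-c_0\delta n})$. We use a standard inequality of Barron (see~\cite{shi}). The ratio $\sum_{m^k>\delta n}w_kM_k(X^n)/\rho(X^n)$ has expectation at most $T_n$. By Markov's inequality and the Borel--Cantelli lemma it is at most $n^2T_n$ for all large $n$. The Shannon--McMillan--Breiman theorem says that $n^{-1}\log\rho(X^n)\to-h$. Together with~\eqref{eq:univ} this gives, for each $\delta>0$,
$$
\sum_{m^k>\delta n}\Pi(k|X^n)\to0 .
$$

\emph{Step 2: a fixed order $k$.} If $h_k>h$, then $\Pi(k|X^n)\to0$ by~\eqref{eq:univ}. If $h_k=h$, then $\rho$ is a Markov chain of order $k$, and we show that $\Delta_k\to0$.

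By ergodicity, the states with $\rho(s)>0$ form one closed irreducible class. Under $P_{\alpha+N}$, the rows at these states converge in probability to the transition probabilities of $\rho$. The other states are never visited, so their rows keep the prior law. Thus the kernel converges in law to a random kernel that agrees with $\rho$ on the class and is positive outside it. From any state such a kernel reaches the class, so its only stationary process is $\rho$. By compactness, the stationary process depends continuously on the kernel at any kernel for which it is unique. Hence $d(\theta,\rho)\to0$ and $\pi(u)\to\rho(u)>0$ in $P_{\alpha+N}$-probability. Reweighting by $\pi(u)\le1$ preserves the first convergence, so $\Delta_k\to0$.

It remains to treat the orders in
$$
I_n:=\{k:k\ge K,\ m^k\le\delta n\},
$$
where $K$ is large and $\delta$ is small. These orders are $O(\log n)$.

\emph{Step 3: the range $I_n$ when $\rho$ has no atoms.} There are only countably many eventually periodic sequences. So, almost surely, $X^k$ is regular for all large $k$. For $k\ge K$, the count $N(s)$ is at most the number of occurrences of $s_1^K$ in the sample. Therefore
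$$
\limsup_n\ \max_{k\in I_n}\ \max_s\tau(s)\le m^{-K}+\max_{y\in A^K}\rho(y).
$$
Since $\rho$ has no atoms, the right-hand side is less than $\delta_0$ for large $K$. Thus Lemma~\ref{th:key}(ii) applies to all $k\in I_n$ once $K$, and then $n$, are large.

Fix $\epsilon>0$ and consider the event
$$
\Omega_K:=\{\omega\in A^\infty:\hat d(\omega_1^k,\rho)\ge\epsilon\text{ for some }k\ge K\}.
$$
By Lemma~\ref{th:dd}(i), $\rho(\Omega_K)\to0$ as $K\to\infty$. If $k\ge K$ and the window $X_i^{i+k-1}$ belongs to $D^k_\epsilon(\rho)$, then $(X_i,X_{i+1},\dots)\in\Omega_K$. The ergodic theorem for this single event therefore controls all the orders together:
$$
\limsup_n\ \max_{k\in I_n}\tau\bigl(D^k_\epsilon(\rho)\bigr)\le\alpha m\delta+\rho(\Omega_K).
$$
By Lemmas~\ref{th:dd}(ii) and~\ref{th:key}(ii),
$$
\limsup_n\ \max_{k\in I_n}\Delta_k\le\epsilon+2^{1-K}+C\bigl(\alpha m\delta+\rho(\Omega_K)\bigr)^\gamma .
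$$
This can be made arbitrarily small by the choice of $\epsilon$, then of $K$ and $\delta$.

\emph{Step 4: the range $I_n$ when $\rho$ has an atom.} In this case $\rho$ is uniform on a periodic orbit, of least period $p$, say. Let $p\le k\le n/2$ and let $n$ be large. The sample visits exactly $p$ states and leaves each of them along a single edge, between $n/(4p)$ and $n$ times. By~\eqref{eq:mom}, a row in which one edge is used $j\ge1$ times contributes
$$
\frac{\Gamma(\alpha+j)\Gamma(m\alpha)}{\Gamma(\alpha)\Gamma(m\alpha+j)}\asymp j^{-(m-1)\alpha}.
$$
So $\int\theta^NdP_\alpha\asymp n^{-p(m-1)\alpha}$, with constants that do not depend on $k$. This bounds $M_k(X^n)$ from above.

Fix $k_0\ge p$ with $w_{k_0}>0$. At order $k_0$ we have $\tau(u)\to1/p$, so Lemma~\ref{th:key}(i) gives a lower bound on $M_{k_0}(X^n)$ of the same order. Hence, for $K\ge p$,
$$
\limsup_n\sum_{k\in I_n}\Pi(k|X^n)\le C'\sum_{k\ge K}w_k,
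$$
where $C'$ does not depend on $K$. This is arbitrarily small for large $K$.

Step~2 covers the finitely many orders below $K$, Step~1 the orders with $m^k>\delta n$, and Step~3 or Step~4 all the others. The theorem follows.
\end{proof}

\subsection{Generic inconsistency}
We now show that the bound on the weights cannot be relaxed, even along a subsequence of orders. For a word $x$, put
$$
U(x):=\int d(\theta,\lambda)\,\Pi(d\theta|x).
$$
We use two facts due to Parthasarathy~\cite{par}: the processes that are uniform on a periodic orbit are dense in $\cS$, and $\cE$ is a dense $G_\delta$ subset of $\cS$.

\begin{theorem}\label{th:gen}
Suppose that $\liminf_km^{-k}\log(1/w_k)=0$. Then there is a dense $G_\delta$ subset of $\cS$, consisting of ergodic processes, such that for every $\rho$ in it
$$
\liminf_{n\to\infty}U(X^n)=0\quad\text{with $\rho$-probability }1 .
$$
\end{theorem}
\begin{proof}
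Let $\mathcal O_j$ be the set of $\rho\in\cS$ such that $\rho\{U(X^n)<1/j\}>1-2^{-j}$ for some $n\ge j$. This set is open. By the Borel--Cantelli lemma, every $\rho\in\bigcap_j\mathcal O_j$ has the stated property. By Baire's theorem it suffices to prove that each $\mathcal O_j$ is dense.

Take the periodic process obtained by repeating a word $y$ of length $\ell$. We may assume that $y$ contains a nonzero symbol, since such processes are still dense. For a large integer $R$ define two blocks
$$
B_i:=y^R\,1\,0^{\ell+1}\,1\,i,\qquad i\in\{0,1\},
$$
where exponents denote repetition. Call the last symbol of a block its \emph{label}, and let $r$ be the common length of the blocks. If $R$ is large, every periodic concatenation of these blocks defines a process in a prescribed neighbourhood of the process of $y$. Fix such an $R$, with $r>L$.

In any concatenation, the word $0^{\ell+1}$ occurs exactly once in each block, always at the same place. So a window of length at least $2r$ determines its position relative to the blocks. Also, a window of length at least $3r$ has no period smaller than $r$, so every window of length at least $3r+L$ is regular.

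Let $\delta$ and $K$ be given by Lemma~\ref{th:coin} for $\epsilon=1/(2j)$. Let $k\to\infty$ along a subsequence on which $\log(1/w_k)=o(m^k)$, and put
$$
q:=\lfloor k/r\rfloor,\qquad n:=\lfloor\delta m^{k-r}\rfloor .
$$
Take a binary de~Bruijn cycle of order $q$, that is, a cyclic word of length $2^q$ in which every binary word of length $q$ occurs once. Concatenate blocks with these labels, periodically. The resulting sequence $z$ has period $P:=r2^q=O(m^{k/2})$. Let $x$ be any window of $z$ of length $n$. The estimates below are uniform in $x$.

A window of $z$ of length $k$ contains at least $q$ labels, so it determines the next symbol. Hence $\Lambda_k(x)=0$ and $S_k(x)\le P$. By Lemma~\ref{th:lik},
$$
M(x)\ge w_kM_k(x)\ge e^{-o(n)} .
$$

Now let $k'<qr$. The $k'$ symbols preceding a label are determined by the $q-1$ previous labels. In one period, each sequence of $q-1$ labels is followed once by $0$ and once by $1$. Any kernel of order $k'$ gives these two transitions probabilities whose product is at most $1/4$. Therefore, for large $k$,
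$$
\Lambda_{k'}(x)\ge\Bigl\lfloor\frac{n-k}P\Bigr\rfloor2^q\log2\ge\frac n{2r}.
$$
By Lemma~\ref{th:lik}, the orders $k'<qr$ have total posterior probability at most $e^{-n/(2r)+o(n)}$.

For $k'\ge qr$ we have $n\le\delta m^{k'}$. If $k$ is large, then also $k'\ge K$ and $x_1^{\min\{k',n\}}$ is regular. Lemma~\ref{th:coin} applies to all these orders, and so $U(x)\le1/(2j)+o(1)$. Thus for large $k$ the periodic process of $z$ belongs to $\mathcal O_j$, and it lies in the prescribed neighbourhood.
\end{proof}

\begin{corollary}
For every $m\ge2$ and $\alpha>0$, the prior $\Pi$ is consistent at every stationary ergodic process if and only if~\eqref{eq:crit} holds.
\end{corollary}
\begin{proof}
Sufficiency is Theorem~\ref{th:cons}. If the second condition in~\eqref{eq:crit} fails, then $\Pi$ is inconsistent at every $\rho\ne\lambda$ in the set given by Theorem~\ref{th:gen}. If the first condition fails, then for some $K$ the prior is carried by the stationary Markov chains of order at most $K$. These form a closed set, which does not contain the periodic process obtained by repeating $1\,0^{K+1}$.
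\end{proof}

\subsection{A hidden Markov example}
For weights that decrease at a moderate rate we can name a source at which the posterior converges to the wrong process along the whole sequence of sample sizes.

\begin{definition}[even process]
Concatenate independent blocks, each equal to $11$ with probability $0.9$ and to $0$ with probability $0.1$. Let $\rho_*$ be the stationary version of the resulting process.
\end{definition}
This process is a function of an irreducible aperiodic Markov chain with three states, one for each position in a block. It is ergodic, has no atoms, and $\rho_*(1)=18/19$. After at most one initial symbol, a sample from it consists of independent blocks.

\begin{theorem}\label{th:even}
Suppose that $w_k\ge\exp(-(3/2)^k)$ for all large $k$. Then $U(X^n)\to0$ with $\rho_*$-probability~$1$. In particular, the posterior mean of $\theta(1)$ tends to $1/m$.
\end{theorem}
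\begin{proof}
Put $k:=\lceil1.1\log_2n\rceil$. We first show that the order $k+2$ is much better than all orders up to $k$.

Let $2i$ be the even number in $\{k+1,k+2\}$, and let $J$ be the number of occurrences of $0\,1^{2i}\,0$ in $X^n$. The first $\lfloor n/2\rfloor-1$ complete blocks lie inside the sample. Divide them into disjoint groups of $i+2$ consecutive blocks. Each group spells $0\,1^{2i}\,0$ independently with probability $0.01\cdot0.9^i$. Since $0.55\log_2(10/9)<0.084$, the expected number of such groups exceeds $n^{0.915}$ for large $n$. By the Chernoff bound and the Borel--Cantelli lemma, almost surely $J\ge n^{0.91}$ for all large $n$.

Let $\hat\theta$ be the maximum likelihood kernel of order $k$. The word $1^k0$ occurs at least $J$ times, so $\hat\theta$ gives the symbol $1$ probability at most $1-J/n$ after $1^k$. Define a kernel of order $k+2$ that agrees with $\hat\theta$, except that it predicts $1$ with certainty when the context ends in $0\,1^{2i-1}$. This prediction is always right, because runs of ones between zeros have even length. Such a context ends in $1^k$, and it is used at least $J-1$ times after the first $k+2$ symbols. Hence, for large $n$,
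$$
\Lambda_k(X^n)-\Lambda_{k+2}(X^n)\ge(J-1)\log\frac1{1-J/n}\ge\frac{(J-1)J}n\ge n^{0.81}.
$$

The concatenations of the blocks $0$ and $11$ with a given length are counted by Fibonacci numbers. Every word that occurs in the sample becomes such a concatenation after adding at most one symbol at each end. So $S_{k+2}(X^n)=O(f^k)$, where $f=(1+\sqrt5)/2$. We also have $\log(1/w_{k+2})=O(f^k)$, and $1.1\log_2f<0.77$. By Lemma~\ref{th:lik} and the monotonicity of $\Lambda$,
$$
\sum_{k'\le k}\Pi(k'|X^n)\le\frac{e^{-\Lambda_k(X^n)}}{w_{k+2}M_{k+2}(X^n)}\le\exp\bigl(-n^{0.81}+O(n^{0.77})\bigr)\to0 .
$$

For $k'>k$ we have $n\le n^{-0.1}m^{k'}$. Since $\rho_*$ has no atoms, almost surely all sufficiently long prefixes of the sample are regular. So, for every $\epsilon>0$ and all large $n$, Lemma~\ref{th:coin} applies to all the orders $k'>k$. This gives $\limsup_nU(X^n)\le\epsilon$.
\end{proof}

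\end{document}
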